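\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}
\newcommand\Det{\operatorname{Det}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\tr{\operatorname{tr}}
\newcommand\res{\operatorname{res}}
\newcommand\IM{\operatorname{Im}}
\newcommand\RE{\operatorname{Re}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\Ran{\operatorname{Ran}}
\newcommand\sign{\operatorname{sign}}
\newcommand\ch{\operatorname{ch}}
\newcommand\Td{\operatorname{Td}}
\newcommand\ind{\operatorname{ind}}
\newcommand\aind{\operatorname{a-ind}}
\newcommand\tind{\operatorname{t-ind}}
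\newcommand\pp{{\not\!\partial}}
\newcommand\oT{\overline{T}{}^*M}

\begin{document}

\title[An index theorem for the phase of the determinant]{An index theorem for the phase of the determinant of a non self-adjoint elliptic operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abanov and Braverman considered elliptic differential operators with self-adjoint leading symbol on a closed odd-dimensional manifold. They proved that if the spectrum is symmetric about the imaginary axis, then the zeta-regularized determinant is real and has sign $(-1)^{m_+}$, where $m_+$ counts the positive imaginary eigenvalues. We find the phase without the assumptions on the leading symbol and on the dimension, and then compute it topologically. For every family which is elliptic with a large parameter, and whose spectral symmetry comes from a unitary or antiunitary bundle map, the parity of $m_+$ is given by an Atiyah--Singer index of the symbol. This index is also the exact minimum of $m_+$ under symmetric deformations. No formula in terms of the symbol exists if only the spectrum is assumed symmetric. As applications we derive the $\theta$-term in every odd dimension and the Hopf term on every closed spin three-manifold.
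\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Several Dirac-type operators arising in non-linear $\sigma$-models have a determinant whose phase sees only the topology of the background field \cite{AW,Ab}. An explanation was found by Abanov and Braverman \cite[Theorem~3.2]{AB}. Let $D$ be an invertible elliptic differential operator with self-adjoint leading symbol on a closed manifold of odd dimension, and let its spectrum be invariant under $\lambda\mapsto-\bar\lambda$. They showed that, for a spectral cut in the upper half plane, the determinant is real and has sign $(-1)^{m_+}$. Here $m_+$ is the number of eigenvalues $it$ with $t>0$. In \cite[\S3.7]{AB} they asked for a topological way to find this sign, and they gave one for several particular operators.

Later results on the phase keep the assumption on the leading symbol. Braverman and Kappeler \cite{BK} expressed the phase through the $\eta$-invariant. Braverman \cite{Br1} treated spectra symmetric about the real axis by modifying the determinant, and noted that the physical examples with this symmetry are not accessible by the method of \cite{AB}. On the circle he identified the large mass limit of the phase with the Berry phase \cite{Br2}. For special real Dirac operators, signs of determinants and Pfaffians have been related to mod~2 indices \cite{Wi,Fu,Zh}. We know of no earlier topological formula for general elliptic operators.

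We begin with Theorem~\ref{T:phase}, which gives {\em the phase of the determinant of any elliptic pseudo-differential operator with an Agmon angle and symmetric spectrum, in any dimension}. It shows in particular that the theorem of \cite{AB} needs no self-adjointness.

The main result is Theorem~\ref{T:main}. It concerns a family $D(m)$ of any order which is elliptic with the parameter $m$, and whose leading symbol has no positive imaginary eigenvalue. We assume that the symmetry of the spectrum is produced by a unitary or antiunitary bundle map $g$. This map may cover any isometry and may have infinite order. To $g$ and the symbol $a$ of the family we attach a topological index $\ind_g(a)\ge0$, and we prove that
\[
 \Det D(m)\ =\ (-1)^{\ind_g(a)}\,e^{-\frac{i\pi}2\zeta(0,D(m))}\,|\Det D(m)|
\]
for all $m$ beyond the last value at which $D(m)$ has a kernel. The exponential factor is local, and it equals $1$ in odd dimensions. Moreover, {\em $m_+\ge\ind_g(a)$, and $\ind_g(a)$ is exactly the least value of $m_+$ that can be reached by a symmetric deformation through invertible operators}. Theorem~\ref{T:rel} is a version for the ratio of two determinants. It allows the spectrum of the leading symbol to meet the axis of symmetry, and so it covers the examples singled out in \cite{Br1}.

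One would like to drop $g$ and to assume only that the spectrum is symmetric. This cannot be done: in every odd dimension there are locally conjugate families with symmetric spectra and determinants of opposite signs (Subsection~\ref{SS:counter}).

Several ideas in the proofs are borrowed. The pairing of eigenvalues in Section~\ref{S:phase} comes from \cite{AB}. Proposition~\ref{P:top} is a form of the semiclassical description of the index map, cf. \cite{MMS,Fa}. The relation between Krein signature and spectral flow is classical, cf. \cite{KM,SV}. Passing to a mapping torus is a standard device in the study of global anomalies.

Here is the plan of the paper.

Section~\ref{S:prelim} collects the known results that we use.

Section~\ref{S:phase} contains the general formula for the phase.

Section~\ref{S:first} shows by examples which assumptions are needed.

In Section~\ref{S:index} we define the index and prove Theorems~\ref{T:main} and~\ref{T:rel}.

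In Section~\ref{S:degree} we apply them to the deformed DeRham--Dirac operator of \cite{AB}, and to the $\theta$-term and the Hopf term of \cite{AW,Ab}.

\section{Preliminaries on determinants and indices}\label{S:prelim}

Throughout, $M$ is a closed Riemannian manifold of dimension $N$ and $E\to M$ is a Hermitian vector bundle. Operators are classical pseudo-differential operators on sections of $E$. Eigenvalues are repeated according to algebraic multiplicity.

\subsection{The determinant}
Let $D$ be elliptic of order $d>0$. An angle $\theta$ is {\em principal} if the ray $\{\rho e^{i\theta}:\rho\ge0\}$ contains no eigenvalue of the leading symbol. It is an {\em Agmon angle} if the ray also misses the spectrum of $D$. For an Agmon angle, define $D_\theta^{-s}$ by taking arguments in $(\theta-2\pi,\theta)$, and put
\[
 \zeta_\theta(s,Q,D)=\Tr QD_\theta^{-s},\qquad \zeta_\theta(s,D)=\zeta_\theta(s,1,D),\qquad \Det_\theta D=e^{-\zeta'_\theta(0,D)}.
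\]
The following facts can be found in \cite{Se,Sh,Wo,KV,Po}.

The function $\zeta_\theta(s,Q,D)$ is meromorphic. At $s=0$ it has at most a simple pole, with residue $\frac1d\res Q$, where $\res$ is the non-commutative residue. There is no pole if $Q$ is a projection. For large $\RE s$, Lidskii's theorem gives $\zeta_\theta(s,D)=\sum\lambda_\theta^{-s}$, the sum being over the eigenvalues. For a smooth family with a common Agmon angle,
\begin{equation}\label{E:var}
 \partial_t\,\zeta_\theta(s,D_t)\ =\ -s\,\zeta_\theta(s,\dot D_tD_t^{-1},D_t).
\end{equation}
If $\theta'<\theta<\theta'+2\pi$ are Agmon angles, then
\begin{equation}\label{E:sector}
 D_\theta^{-s}-D_{\theta'}^{-s}\ =\ (1-e^{2\pi is})\,\Pi\,D_\theta^{-s},
\end{equation}
where $\Pi$ is the sectorial projection for $\theta'<\arg\lambda<\theta$. It has order zero, and its complete symbol is determined locally by that of $D$. By \eqref{E:sector}, $\zeta_\theta(0,D)$ does not depend on $\theta$. We denote it by $\zeta(0,D)$.

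Suppose that $D$ is invertible and $\theta$ is only principal. A small sector around $\theta$ contains finitely many eigenvalues, so all Agmon angles near $\theta$ give the same determinant. We denote it by $\Det_\theta D$.

The next lemma is known, cf. \cite[\S2]{Br1}.

\begin{Lem}\label{L:zero}
If $N$ is odd and $D$ is a differential operator with an Agmon angle, then $\zeta(0,D)=0$.
\end{Lem}
\begin{proof}
For even $d$ the integrand in Seeley's formula for $\zeta(0,D)$ is odd in $\xi$. For odd $d$ the angle $\theta-\pi$ is principal together with $\theta$, and after moving $\theta$ slightly both are Agmon angles. If $\Pi$ is the corresponding sectorial projection, then
\[
 \zeta_{2\theta}(s/2,D^2)\ =\ \zeta_\theta(s,\Pi,D)+e^{-i\pi s}\zeta_\theta(s,1-\Pi,D).
\]
Both terms are regular at $0$. Hence $\zeta(0,D)=\zeta(0,D^2)=0$.
\end{proof}

\subsection{Operators with a parameter}\label{SS:param}
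Let
\[
 D(m)=\sum_{j=0}^d m^jD^{(j)},\qquad m>0,
\]
where $D^{(j)}$ is a differential operator of order at most $d-j$. The family is {\em elliptic with parameter} if $\sum m^j\sigma_{d-j}(D^{(j)})(x,\xi)$ is invertible whenever $m\ge0$ and $(\xi,m)\ne0$. Then $D(m)$ is invertible for large $m$ \cite[\S9]{Sh}. It is convenient to work with $iD$ in place of $D$, so we call
\[
 a(x,\xi)\ =\ i\sum_{j=0}^d\sigma_{d-j}(D^{(j)})(x,\xi)
\]
the {\em symbol} of the family. It is the semiclassical symbol of $A_h=ih^dD(1/h)$.

Let $\oT$ be the radial compactification of $T^*M$. A semiclassical operator of order zero has a symbol which is smooth on $\oT$. The restriction of this symbol to the boundary $S^*M$ is the usual leading symbol at each fixed $h$. The symbol map is a surjective $*$-homomorphism, and operators with zero symbol have norm $O(h)$. By Seeley's construction of complex powers, carried out with the parameter $h$, the polar factor $A_h(A_h^*A_h)^{-1/2}$ is semiclassical of order zero, with symbol $a(a^*a)^{-1/2}$. See \cite[Ch.~II]{Sh} and \cite[Ch.~14]{Zw}.

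\subsection{The index theorem}\label{SS:AS}
We use two forms of the Atiyah--Singer theorem. The index of an elliptic operator invariant under a compact Lie group $G$ is the image of its symbol class under the topological index $\tind:K_G(T^*M)\to R(G)$ \cite{AS1}. The index of a family of real elliptic operators on the fibres of a bundle $Z\to Y$ of closed manifolds, with $Y$ compact, is the image of its symbol class under $\tind:KR(T^*(Z/Y))\to KO(Y)$ \cite{AS5}.

\section{The phase of the determinant when the spectrum is symmetric}\label{S:phase}

\subsection{The eigenvalues between the cut and its mirror image}
We call the spectrum of $D$ {\em symmetric} if it is invariant, with multiplicities, under $\lambda\mapsto-\bar\lambda$. Let $m_+$ be the number of eigenvalues on the positive imaginary half-axis. We take $\frac\pi2\le\theta<\frac{3\pi}2$; a cut in the right half plane is reduced to this case by passing to $-D^*$. Put
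\[
 S_\theta=\{\lambda\ne0:\ \pi-\theta<\arg\lambda<\theta\},\qquad \nu(s)=\sum_{\lambda\in S_\theta}(\lambda/i)^{-s}.
\]
The sum is over the eigenvalues, and the principal branch of the power is used.

\begin{Thm}\label{T:phase}
Let $D$ be an elliptic operator of positive order with symmetric spectrum and Agmon angle $\theta$. Then $\nu(s)$ continues meromorphically to $\CC$. Its constant Laurent coefficient $\nu_\theta(D)$ at $0$ is real, and
\begin{equation}\label{E:phase}
 \IM\zeta'_\theta(0,D)\ =\ \frac\pi2\,\RE\zeta(0,D)-\pi\,\nu_\theta(D).
\end{equation}
If $\nu(s)$ is regular at $0$, then $\zeta(0,D)$ is real. If $S_\theta$ contains only finitely many eigenvalues, then $\nu_\theta(D)$ is their number and
\begin{equation}\label{E:phase2}
 \Det_\theta D\ =\ (-1)^{m_+}\,e^{-\frac{i\pi}2\zeta(0,D)}\,|\Det_\theta D|.
\end{equation}
\end{Thm}
\begin{proof}
Let $\nu^c(s)=\sum(i\lambda)^{-s}$, summed over the eigenvalues outside $S_\theta$, again with the principal branch. There is no eigenvalue on the boundary of $S_\theta$, so for large $\RE s$
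\[
 Z(s)\ :=\ e^{-i\pi s/2}\zeta_\theta(s,D)\ =\ \nu^c(s)+e^{-i\pi s}\nu(s).
\]
The reflection $\lambda\mapsto-\bar\lambda$ preserves $S_\theta$ and conjugates both $\lambda/i$ and $i\lambda$. Hence $\nu$ and $\nu^c$ are real for large real $s$, and
\[
 \overline{Z(\bar s)}-Z(s)\ =\ 2i\sin(\pi s)\,\nu(s).
\]
This identity continues $\nu$ to $\CC$, with at most a simple pole at $0$. For real $s$ it reads $\IM Z(s)=-\sin(\pi s)\nu(s)$. Therefore $\IM Z(0)$ is $-\pi$ times the residue of $\nu$ at $0$, and $\IM Z'(0)=-\pi\nu_\theta(D)$. Since $Z(0)=\zeta(0,D)$ and $Z'(0)=\zeta_\theta'(0,D)-\frac{i\pi}2\zeta(0,D)$, we get \eqref{E:phase} and the assertion after it.

In the finite case, the eigenvalues in $S_\theta$ which are not imaginary come in pairs. So $\nu_\theta(D)\equiv m_+\pmod 2$, and \eqref{E:phase2} follows.
\end{proof}

Together with Lemma~\ref{L:zero} this gives the following.

\begin{Cor}\label{C:odd}
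Let $N$ be odd, and let $D$ be a differential operator with symmetric spectrum and Agmon angle $\theta$. If $S_\theta$ contains finitely many eigenvalues, then $\Det_\theta D$ is real and has sign $(-1)^{m_+}$.
\end{Cor}

The finiteness condition holds if $\frac\pi2$ is principal and $\theta$ is close to it. For a self-adjoint leading symbol we thus recover \cite[Theorem~3.2]{AB}.

\section{First examples}\label{S:first}

In this section $S^1=\RR/2\pi\ZZ$.

\subsection{A leading symbol with no symmetry}
Let $b$ be a smooth nowhere vanishing function on $S^1$ with $\int b=2\pi$ and $-\frac{2\pi}3<\arg b<\frac\pi3$, which takes the value $-i$ somewhere. The operator $D=-ib^{-1}\frac d{dx}+i$ has the simple spectrum $\ZZ+i$, and $\frac{2\pi}3$ is an Agmon angle. By Corollary~\ref{C:odd}, $\Det_{2\pi/3}D<0$. Here $\frac\pi2$ is not even a principal angle.

\subsection{The assumptions of Corollary~\ref{C:odd} are needed}
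Let $0<c<1$. Each of the following operators has purely imaginary spectrum, and the phase of its determinant varies continuously with $c$.

For $D=\frac d{dx}+ic$ on $S^1$ and $\theta=\pi$, the sector contains infinitely many eigenvalues, and $\nu_\pi(D)=\frac12-c$.

For $D=-i(\Delta+c)$ on a flat two-torus of area $4\pi$ and $\theta=\frac\pi2$, the dimension is even, and $\zeta(0,D)=-c$.

For $D=-i(|\frac d{dx}|+c)$ on $S^1$ and $\theta=\frac\pi2$, the operator is not differential, and $\zeta(0,D)=-2c$.

\subsection{The symbol does not determine the sign}\label{SS:counter}
Let $N$ be odd, and let $J$ be the parity operator on the differential forms of $\RR P^{N-1}$. On $S^1\times\RR P^{N-1}$ consider
\[
 D_\epsilon(m)\ =\ \Big(-i\frac d{dx}+\frac\epsilon2\Big)\otimes J+1\otimes(d+d^*)+im,\qquad\epsilon=0,1.
\]
The only harmonic forms on $\RR P^{N-1}$ are the constants. They contribute the eigenvalues $k+\frac\epsilon2+im$, $k\in\ZZ$. The remaining eigenvalues come in pairs $im\pm\sqrt{(k+\epsilon/2)^2+\lambda^2}$ with $\lambda\neq0$. So both spectra are symmetric, $m_+=1-\epsilon$, and the two determinants have opposite signs for all $m>0$.

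The two families have the same symbol, and they are locally conjugate by $e^{ix/2}$. Hence a topological formula for the sign must involve the mechanism that makes the spectrum symmetric.

\section{The phase of the determinant and the index}\label{S:index}

\subsection{The setting}
A {\em symmetry} is a smooth map $g:E\to E$ which covers an isometry of $M$ and is either unitary on all fibres or antiunitary on all fibres. We call $g$ {\em linear} or {\em antilinear} accordingly, and use the same letter for the induced operator on $L^2(M,E)$. An operator $D$ is {\em $g$-symmetric} if $A=iD$ satisfies
\begin{equation}\label{E:sym}
 gAg^{-1}=A^*\quad(g\text{ linear}),\qquad\qquad gAg^{-1}=A\quad(g\text{ antilinear}).
\end{equation}
These conditions include pseudo-Hermiticity and $PT$-symmetry, but nothing is assumed about $g^2$. If $D$ is $g$-symmetric and has a principal angle $\theta$, then its spectrum is symmetric and $\pi-\theta$ is principal too. The number $m_+$ counts the negative eigenvalues of $A$.

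\begin{Lem}\label{L:compact}
Suppose that a $g$-symmetric elliptic operator of positive order exists. Then $g$ lies in a compact Lie group which acts smoothly on $E$ by symmetries.
\end{Lem}
\begin{proof}
The elliptic self-adjoint operator $A^*A+AA^*$ commutes with $g$, and its eigensections span a dense subspace of $C^\infty(M,E)$. Let $\mathcal F$ be a sum of sufficiently many eigenspaces. Then $x\mapsto\{v\in\mathcal F:v(x)=0\}$ embeds $M$ in a Grassmannian of $\mathcal F$, and identifies $E$ with the restriction of the universal quotient bundle. The unitary and antiunitary maps of $\mathcal F$ form a compact Lie group. The closure in it of the powers of $g$ preserves $M$, and hence acts smoothly on $E$. By continuity it acts by symmetries.
\end{proof}

\subsection{The topological index}\label{SS:def}
Let $D_0(m)$ and $D_1(m)$ be $g$-symmetric families, elliptic with parameter, such that $D_0^{(0)}$ and $D_1^{(0)}$ have the same leading symbol. Let $a_0,a_1$ be the symbols of the families. The unitary symbols
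\[
 u_j=a_j(a_j^*a_j)^{-1/2}
\]
are defined on $\oT$ and agree on $S^*M$. They satisfy \eqref{E:sym} for the action of $g$ on symbols, which in the antilinear case includes $\xi\mapsto-\xi$.

For a unitary $u$ and $\phi\in\RR/\pi\ZZ$, let $p_\phi(u)$ be the orthogonal projection onto
\[
 \{(v\cos\phi,\ uv\sin\phi)\}\ \subset\ E\oplus E.
\]
Two projection-valued symbols $p_0,p_1$ on $\oT$ which agree on $S^*M$ define a difference class $[p_0,p_1]\in K(T^*M)$.

{\em The linear case.} Put $p_j=p_{\pi/4}(u_j)$. These projections commute with $\hat g(v,v')=(gv',gv)$. By Lemma~\ref{L:compact}, the powers of $\hat g$ are dense in a compact abelian Lie group $G$. We identify a character of $G$ with its value $\chi$ at $\hat g$. Write $\tind[p_0,p_1]=\sum n_\chi\,\chi\in R(G)$, and set
\[
 \ind_g(a_0,a_1)\ =\ \frac12\sum_\chi|n_\chi|.
\]
We shall see that $n_{-\chi}=-n_\chi$, so this is an integer.

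{\em The antilinear case.} Put $p_0=p_\phi(u_0)$ for all $\phi$. Put $p_1=p_\phi(u_1)$ for $0\le\phi\le\frac\pi2$, and $p_1=p_0$ for $\frac\pi2\le\phi\le\pi$. These projections are continuous in $\phi$ and commute with $g\oplus g$. Let $M_g\to S^1$ be the mapping torus of the isometry covered by $g$, and let
\[
 Z=(\RR/\pi\ZZ)\times M_g\ \longrightarrow\ Y=(\RR/\pi\ZZ)\times S^1.
\]
The real bundle underlying $E\oplus E$ descends to $Z$ by means of $g\oplus g$. Viewed as symbols of real operators on it, $p_0$ and $p_1$ define a class $[p_0,p_1]\in KR(T^*(Z/Y))$. Set
\[
 \ind_g(a_0,a_1)\ =\ \big\langle w_2\big(\tind[p_0,p_1]\big),[Y]\big\rangle\ \in\ \{0,1\},
\]
where $w_2$ is the second Stiefel--Whitney class.

In both cases the index is unchanged by homotopies of the data.

{\em A single family.} Let $D(m)$ be $g$-symmetric and elliptic with parameter, and let $\frac\pi2$ be a principal angle. The symbol $i\sum m^j\sigma_{d-j}(D^{(j)})+\rho^d$ is invertible for $m=0$, $\rho\ge0$, $(\xi,\rho)\ne0$. By compactness and homogeneity, there is $\delta>0$ such that
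\begin{equation}\label{E:cone}
 iD(m)+\rho^d\ \text{ is elliptic with parameters in the cone }\ 0\le m\le\delta\rho.
\end{equation}
So for $T\ge\delta^{-d}$ the family $D(m)-iTm^d$ is elliptic with parameter. It is $g$-symmetric and has symbol $a+T$. We set
\[
 \ind_g(a)\ =\ \ind_g(a+T,a),
\]
which does not depend on $T$.

\begin{Thm}\label{T:main}
Let $D(m)$ be a $g$-symmetric family, elliptic with parameter, for which $\frac\pi2$ is a principal angle. Let $m_0>0$ be such that $D(m)$ is invertible for all $m\ge m_0$. Then the following holds for every $m\ge m_0$.

{\em (a)} We have $m_+\equiv\ind_g(a)\pmod2$, and
\[
 \Det_{\pi/2}D(m)\ =\ (-1)^{\ind_g(a)}\,e^{-\frac{i\pi}2\zeta(0,D(m))}\,|\Det_{\pi/2}D(m)|.
\]
If $N$ is odd, the determinant is real and has sign $(-1)^{\ind_g(a)}$.

{\em (b)} We have $m_+\ge\ind_g(a)$. More precisely, $\ind_g(a)$ is the minimum of $m_+$ over all operators which can be joined to $D(m)$ by a path of invertible $g$-symmetric operators with the same leading symbol. The minimum is attained by a perturbation of finite rank.
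\end{Thm}

The range of $m$ cannot be enlarged: the determinant of $-i\frac d{dx}+i(m-1)$ on the circle changes sign at $m=1$.

If $\frac\pi2$ is not principal, the phase need not be quantized. It is then natural to compare two operators. Let $D_0,D_1$ be $g$-symmetric with the same leading symbol, and let $\theta\in[\frac\pi2,\frac{3\pi}2)$ be principal. Put $D_t=(1-t)D_0+tD_1$ and
\begin{equation}\label{E:Lambda}
 \Lambda_\theta(D_0,D_1)\ =\ -\frac\pi{2d}\int_0^1\res\big(\dot D_t\,D_t^{-1}(2\Pi_t-1)\big)\,dt.
\end{equation}
Here $D_t^{-1}$ and the sectorial projection $\Pi_t$ for $S_\theta$ are taken modulo smoothing operators. Thus $\Lambda_\theta$ is the integral over $M$ of a density computed locally from the complete symbols.

\begin{Thm}\label{T:rel}
Let $D_0(m),D_1(m)$ be as in Subsection~\ref{SS:def}, and let $\theta\in[\frac\pi2,\frac{3\pi}2)$ be a principal angle. If both operators are invertible for all $m\ge m_0>0$, then for these $m$
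\[
 \arg\frac{\Det_\theta D_1(m)}{\Det_\theta D_0(m)}\ \equiv\ \pi\ind_g(a_0,a_1)+\Lambda_\theta\big(D_0(m),D_1(m)\big)\pmod{2\pi}.
\]
\end{Thm}

\subsection{The plan of the proof}\label{SS:plan}
Call $(A_0,A_1)$ an {\em admissible pair} if $A_0,A_1$ are invertible elliptic operators of order $d$ which satisfy \eqref{E:sym} and have the same leading symbol. Their polar factors $U_j=A_j(A_j^*A_j)^{-1/2}$ satisfy \eqref{E:sym} and differ by a compact operator. Build projections $P_0,P_1$ from $U_0,U_1$ exactly as $p_0,p_1$ were built from $u_0,u_1$. Then
\begin{equation}\label{E:Fred}
 P_1:\ \Ran P_0\ \longrightarrow\ \Ran P_1
\end{equation}
is a $G$-equivariant Fredholm operator in the linear case. In the antilinear case it is a family of real Fredholm operators over $Y$. Using its index in place of $\tind[p_0,p_1]$ in Subsection~\ref{SS:def}, we obtain a number $\aind_g(A_0,A_1)$. This number is constant along paths of admissible pairs.

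We compute it twice. For large $m$ it equals the topological index. On the other hand, it can be read off from the negative eigenvalues of $A_0^{-1}A_1$, and these also govern the ratio of the determinants.

\begin{Prop}\label{P:top}
For large $m$, $\aind_g\big(iD_0(m),iD_1(m)\big)=\ind_g(a_0,a_1)$.
\end{Prop}
\begin{proof}
Put $h=1/m$. A positive scalar factor does not change the polar factor. So, by Subsection~\ref{SS:param}, $P_j$ is semiclassical of order zero with symbol $p_j$.

Let $F_j$ be the image of $p_j$ over the zero section. Solve $\partial_rk_j=[\partial_rp_j,p_j]k_j$ along the rays of $\oT$, starting from the inclusion of $F_j$. This gives a smooth unitary isomorphism $k_j$ from the pull-back of $F_j$ onto the image of $p_j$. The construction is canonical, so it respects the symmetry.

Quantize $k_j$, average over the compact group generated by $\hat g$ or by $g\oplus g$, and multiply on the left by $P_j$. We obtain equivariant operators $K_j:L^2(M,F_j)\to\Ran P_j$ with symbols $k_j$, and
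\[
 K_j^*K_j=1+O(h),\qquad K_jK_j^*=P_j+O(h).
\]
In the antilinear case all this is continuous and uniform in $\phi$. Hence $K_j$ is an isomorphism for small $h$, and \eqref{E:Fred} has the same index as $K_1^*P_1K_0=K_1^*K_0$.

For fixed $h$, the latter is an elliptic operator of order zero from $F_0$ to $F_1$. It is $G$-invariant in the linear case, and it defines a real family on $Z\to Y$ in the antilinear case. Its leading symbol is $k_1^*k_0|_{S^*M}$, and the isomorphisms $k_j$ identify the class of this symbol with $[p_0,p_1]$. It remains to apply Subsection~\ref{SS:AS}.
\end{proof}

\subsection{Reduction to finite rank}\label{SS:finite}
Let $(A_0,A_1)$ be admissible. The operator $X=A_0^{-1}A_1$ differs from $1$ by an operator of order $-1$, so it has finitely many negative eigenvalues. Let $Q$ be the Riesz projection for these eigenvalues. It is a smoothing operator. Put
\[
 V=\Ran Q,\qquad \mu=\mu(A_0,A_1)=\dim V.
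\]

The operator $A_0Q$ satisfies \eqref{E:sym}. For antilinear $g$ this is clear, since $g$ commutes with $X$ and hence with $Q$. For linear $g$ we have $gXg^{-1}=(A_0XA_0^{-1})^*$. Hence $gQg^{-1}=(A_0QA_0^{-1})^*$ and $gA_0Qg^{-1}=(A_0Q)^*$.

The spectrum of $X$ is negative on $V$ and avoids $(-\infty,0]$ on $\Ker Q$. Therefore the operators
\begin{equation}\label{E:path}
 A_0\big((1-t)X+t(1-2Q)\big)\ =\ (1-t)A_1+tA_0-2tA_0Q,\qquad0\le t\le1,
\end{equation}
are invertible. They satisfy \eqref{E:sym} and join $A_1$ to $A_0(1-2Q)$.

Suppose that $g$ is linear. Then $g^2$ commutes with $A_0$ and $A_1$, and by Lemma~\ref{L:compact} the space $L^2(M,E)$ is the orthogonal sum of the eigenspaces $\mathcal H_\omega=\Ker(g^2-\omega)$. Choose $\chi$ with $\chi^2=\omega$. On $\mathcal H_\omega$ the operator $J=\chi^{-1}g$ is a self-adjoint involution, and $H_j=JA_j$ is self-adjoint. Define a Hermitian form
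\[
 \beta_\omega(v,v')=\langle H_0v,v'\rangle\qquad\text{on}\quad V_\omega=V\cap\mathcal H_\omega.
\]
It is non-degenerate, because $H_0Q=Q^*H_0$ and $H_0$ is invertible. We write $\sign\beta_\omega$ for its signature, the number of positive squares minus the number of negative ones.

\begin{Prop}\label{P:an}
If $g$ is linear, then $\aind_g(A_0,A_1)=\sum_\omega|\sign\beta_\omega|$. If $g$ is antilinear, then $\aind_g(A_0,A_1)$ is the remainder of $\mu$ modulo $2$. In both cases
\[
 \aind_g(A_0,A_1)\le\mu,\qquad\aind_g(A_0,A_1)\equiv\mu\pmod2.
\]
\end{Prop}
\begin{proof}
By \eqref{E:path} we may assume that $A_1=A_0(1-2Q)$.

{\em The linear case.} We have $\Ran P_j=\{(v,U_jv)\}$. In terms of $v$, the map $\hat g$ acts as $gU_j$, and \eqref{E:Fred} is $\frac12(1+U_1^*U_0)$. Since $(gU_j)^2=g^2$, the $\chi$-isotypic part of $\Ran P_j$ is
\[
 \{v\in\mathcal H_\omega:\ JU_jv=v\},\qquad\omega=\chi^2.
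\]
Now $JU_j=H_j|H_j|^{-1}$, so this is the positive spectral subspace of $H_j$. Also $U_1^*U_0=(JU_1)(JU_0)$ on $\mathcal H_\omega$. Hence the $\chi$-part of \eqref{E:Fred} is the orthogonal projection from the positive subspace of $H_0$ to that of $H_1$.

Its index $n_\chi$ is minus the spectral flow of the segment $H_0(1-2tQ)$, $0\le t\le1$. This segment has a kernel only at $t=\frac12$. The kernel is $V_\omega$, and the derivative restricted to it is the non-degenerate form $-2\beta_\omega$. Thus $n_\chi=\sign\beta_\omega$. Replacing $\chi$ by $-\chi$ reverses the sign of $\beta_\omega$. This proves the formula, and also that $n_{-\chi}=-n_\chi$.

{\em The antilinear case.} Deform $Q$ linearly to the orthogonal projection onto $V$. Throughout the deformation $Q$ is a smoothing projection commuting with $g$, so we may assume that $Q$ is orthogonal. Then $1-2Q$ is unitary and $U_1=U_0(1-2Q)$.

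The vectors $(v\cos\phi,U_0v\sin\phi)$ with $v\perp V$ form a common subbundle of $\Ran P_0$ and $\Ran P_1$, on which \eqref{E:Fred} is the identity. Hence the index of \eqref{E:Fred} is $\mathcal V_0-\mathcal V_1$, where $\mathcal V_j$ is the complement of this subbundle in $\Ran P_j$. Explicitly, $\mathcal V_0$ consists of the vectors $(v\cos\phi,U_0v\sin\phi)$ with $v\in V$. The bundle $\mathcal V_1$ is given by the same formula, except that $U_0$ is replaced by $-U_0$ for $0\le\phi\le\frac\pi2$.

Let $L$ be the M\"obius line bundle over $\RR/\pi\ZZ$, and let $\mathcal V$ be the real bundle over $S^1$ with fibre $V$ and monodromy $g$. Following a vector once around the $\phi$-circle, we see that $\mathcal V_0\cong\mathcal V\otimes L$ and $\mathcal V_1\cong\mathcal V$.

Put $x=w_1(L)$ and $y=w_1(\mathcal V)$, so that $x^2=y^2=0$. An antiunitary map of $\CC^\mu$ has real determinant $(-1)^\mu$. Hence $\langle xy,[Y]\rangle\equiv\mu\pmod 2$. For $\mu>0$ the bundle $\mathcal V$ is the sum of a line bundle and a trivial bundle of rank $2\mu-1$, so
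\begin{equation}\label{E:SW}
 w(\mathcal V\otimes L-\mathcal V)\ =\ \frac{(1+x)^{2\mu-1}(1+x+y)}{1+y}\ =\ 1+xy.
\end{equation}
This completes the proof.
\end{proof}

\begin{Lem}\label{L:det}
Let $(iD_0,iD_1)$ be admissible, and let $\theta\in[\frac\pi2,\frac{3\pi}2)$ be a principal angle for $D_0$. Then
\[
 \arg\Det_\theta D_1-\arg\Det_\theta D_0\ \equiv\ \pi\,\mu(iD_0,iD_1)+\Lambda_\theta(D_0,D_1)\pmod{2\pi}.
\]
\end{Lem}
\begin{proof}
Consider a smooth path of invertible $g$-symmetric operators $D$ with fixed leading symbol. Locally along the path we can increase $\theta$ slightly, so that $\theta$ and $\pi-\theta$ are both Agmon angles. By \eqref{E:sector}, $\nu(s)=e^{i\pi s/2}\zeta_\theta(s,\Pi,D)$, and this is regular at $0$. So $\zeta(0,D)$ is real and $\nu_\theta(D)=\zeta_\theta(0,\Pi,D)$.

Apply \eqref{E:var} to both cuts and use \eqref{E:sector} again. We get $\partial_t\zeta_\theta(s,\Pi,D)=-s\,\zeta_\theta(s,\dot DD^{-1}\Pi,D)$. Consequently
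\[
 \partial_t\,\nu_\theta(D)=-\tfrac1d\res(\dot DD^{-1}\Pi),\qquad\partial_t\,\zeta(0,D)=-\tfrac1d\res(\dot DD^{-1}).
\]
By Theorem~\ref{T:phase},
\[
 \partial_t\arg\Det_\theta D\ =\ -\frac\pi{2d}\res\big(\dot DD^{-1}(2\Pi-1)\big).
\]
The path \eqref{E:path}, run backwards and divided by $i$, differs from $(1-t)D_0+tD_1$ by smoothing operators. Hence
\[
 \arg\Det_\theta D_1-\arg\Det_\theta\big(D_0(1-2Q)\big)\ \equiv\ \Lambda_\theta(D_0,D_1).
\]

Finally, consider the path $D=D_0\big(1+(e^{i\pi t}-1)Q\big)$, $0\le t\le1$. Here $\dot DD^{-1}=i\pi D_0QD_0^{-1}$ is smoothing. So \eqref{E:var} gives $\partial_t\log\Det_\theta D=i\pi\mu$, and $\Det_\theta(D_0(1-2Q))=(-1)^\mu\Det_\theta D_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:rel}}
The pair $(iD_0(m),iD_1(m))$ is admissible for all $m\ge m_0$, so its analytic index does not depend on $m$. By Proposition~\ref{P:top} this index is $\ind_g(a_0,a_1)$. Now combine Proposition~\ref{P:an} with Lemma~\ref{L:det}. \hfill$\square$

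\subsection{Proof of Theorem~\ref{T:main}}
Write $A=iD(m)$. By \eqref{E:cone} we can choose $T$ so large that $A+\tau$ is invertible whenever $m\ge m_0$ and $\tau\ge Tm^d$. As in the preceding proof,
\[
 \aind_g(A+\tau,A)\ =\ \ind_g(a)
\]
for all these $m$ and $\tau$. The number $\lambda/(\lambda+\tau)$ is negative exactly when $-\tau<\lambda<0$. So for this pair $Q$ is the Riesz projection for the negative eigenvalues of $A$, and $\mu=m_+$. Proposition~\ref{P:an}, Theorem~\ref{T:phase} and Lemma~\ref{L:zero} now give (a), and also $m_+\ge\ind_g(a)$.

Along a path as in (b), one large $\tau$ serves for all its members, and the analytic index stays constant. Hence the inequality holds along the path. It remains to reach equality.

Consider the operators $A(1-Q)-BQ$, where $B$ is an automorphism of $V$. They are invertible and differ from $A$ by smoothing operators of finite rank. Call $B$ {\em allowed} in the following cases.
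\begin{itemize}
\item The symmetry $g$ is antilinear, and $B$ commutes with $g$.
\item The symmetry $g$ is linear, and $B$ preserves each $V_\omega$ and is self-adjoint for the form $\beta'_\omega(v,v')=\langle Jv,v'\rangle$.
\end{itemize}
For allowed $B$ the operator $A(1-Q)-BQ$ satisfies \eqref{E:sym}. In the linear case this follows from $JQ=Q^*J$. The same identity shows that $\beta'_\omega$ is non-degenerate. Since $A+\tau$ has positive spectrum on $V$, the segment from $\beta_\omega$ to $\beta_\omega'$ consists of non-degenerate forms. So these two forms have the same signature.

We start with $B=-A|_V$, which has positive spectrum, and move it linearly to $B=1$. Next we split $V$ into planes and a remainder $V'$.

In the linear case, split each $(V_\omega,\beta'_\omega)$ orthogonally into hyperbolic planes and a definite part, and choose an isotropic basis in each plane.

In the antilinear case, $V$ is a sum of pairs of lines interchanged by $g$ and of at most one invariant line. Indeed, $g$ interchanges the eigenspaces of $g^2$ with conjugate non-real eigenvalues. It is a quaternionic structure on $\Ker(g^2+1)$ and a real structure on $\Ker(g^2-1)$. In each plane choose a basis along the two lines.

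In both cases $\dim V'=\ind_g(a)$, by Proposition~\ref{P:an}. Let $B_t$ be $\operatorname{diag}(e^{it},e^{-it})$ on each plane and $1$ on $V'$, for $0\le t\le\frac\pi2$. All $B_t$ are allowed. At $t=\frac\pi2$ the operator $A(1-Q)-B_tQ$ has exactly $\dim V'$ negative eigenvalues. \hfill$\square$

\begin{Rem}
Let $g$ be linear. The character $\sum n_\chi\chi$ vanishes on the even powers of $\hat g$, since $n_{-\chi}=-n_\chi$. On the odd powers it is given by the fixed point formula \cite{ASe}. In particular, $\ind_g=0$ if no odd power of the underlying isometry has a fixed point.
\end{Rem}

\section{The degree of a map and the Hopf term}\label{S:degree}

In this section $M$ is connected, and $e_1,\dots,e_N$ is a local orthonormal frame.

\subsection{A cohomological formula}\label{SS:cohom}
Suppose that $g$ is linear, covers the identity, and satisfies $g^2=1$. Then $G=\ZZ/2$ and the symbols $ga_j$ are Hermitian. As in the proof of Proposition~\ref{P:an}, the invariant part of $\Ran p_j$ is the positive eigenbundle $E_j^+$ of $ga_j$. By \cite{AS3},
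\begin{equation}\label{E:cohom}
 \ind_g(a_0,a_1)\ =\ \Big|\int_{T^*M}(\ch E_0^+-\ch E_1^+)\,\Td(TM\otimes\CC)\Big|.
\end{equation}

Suppose further that $E$ has rank $2^N$ and is a Clifford module over an oriented Euclidean bundle of rank $2N+1$ on $M$, whose vectors act by Hermitian maps. Suppose that $g((1-t)a_0+ta_1)$ is Clifford multiplication by a vector $v(x,\xi,t)$ with non-degenerate zeros. Then {\em $\ind_g(a_0,a_1)$ is the absolute value of the algebraic number of zeros of $v$ in $T^*M\times[0,1]$}.

Indeed, the positive eigenbundle is defined on $\oT\times[0,1]$ away from the zeros, and it does not depend on $t$ over $S^*M$. By Stokes' theorem, the integral in \eqref{E:cohom} is a sum of integrals over small $2N$-spheres around the zeros. On each sphere the bundle is the pull-back of the Bott generator by $v/|v|$. So the sphere contributes the local degree of $v$, up to a sign common to all zeros.

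\subsection{The deformed DeRham--Dirac operator}
Let $M$ be of any dimension, orientable or not. Let $n=(n_0,\bar n)$ be a unit section of $\RR\oplus TM$, and let $\deg n$ be its intersection number with the section $(1,0)$. On differential forms put $c_L(v)=v\wedge{}-\iota_v$ and $c_R(v)=v\wedge{}+\iota_v$. The family studied in \cite[\S6]{AB} is
\[
 D_{mn}\ =\ d+d^*+m\big(in_0+c_R(\bar n)\big).
\]

\begin{Thm}\label{T:degree}
Let $m>\max_M\sum_j|\nabla_{e_j}n|$. Then $D_{mn}$ has at least $|\deg n|$ eigenvalues on the positive imaginary half-axis, and
\[
 \Det_{\pi/2}D_{mn}\ =\ (-1)^{\deg n}\,e^{-\frac{i\pi}2\zeta(0,D_{mn})}\,|\Det_{\pi/2}D_{mn}|.
\]
\end{Thm}

For oriented $M$ of odd dimension, the formula for the determinant is due to \cite{AB}.

\begin{proof}
We have
\[
 D_{mn}^*D_{mn}=(d+d^*)^2+m^2+m\sum_jc_L(e_j)\big(i\nabla_{e_j}n_0+c_R(\nabla_{e_j}\bar n)\big).
\]
So $D_{mn}$ is injective in the stated range. It is then invertible, since its leading symbol is self-adjoint.

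The family is $g$-symmetric for the parity operator $g$, and
\[
 g(a+t)\ =\ -g\,c_L(\xi)+ig\,c_R(\bar n)+(t-n_0)\,g.
\]
This is Clifford multiplication by $(\xi,\bar n,t-n_0)$ in the canonically oriented bundle $T^*M\oplus TM\oplus\RR$. To compute the index we may assume that $n$ is transversal to $(1,0)$. For $t\ge0$ the zeros are the points with $\xi=0$, $t=1$, $n(x)=(1,0)$. Their local degrees are the signs of $\det\nabla\bar n$, up to a common sign. By Subsection~\ref{SS:cohom}, $\ind_g(a)=|\deg n|$. Now apply Theorem~\ref{T:main}.
\end{proof}

\subsection{Dirac operators with spectrum symmetric about the real axis}
Let $M$ be a spin manifold of odd dimension $N$, with spinor bundle $\mathcal S$. Let $\pp$ be the self-adjoint Dirac operator on $\mathcal S\otimes\CC^r$, where $\CC^r$ carries the trivial connection. Let $\gamma_k$ be anticommuting Hermitian involutions of $\CC^r$, and put $\gamma(v)=\sum v_k\gamma_k$. For a map $n$ from $M$ to a sphere, let
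\[
 B_n\ =\ \pp+im\,\gamma(n).
\]
We consider two of the models of \cite{AW,Ab}.
\begin{itemize}
\item[(I)] $n:M\to S^N$, and there are $N+1$ matrices of size $r=2^{(N+1)/2}$. There is then a Hermitian involution $\Gamma$ anticommuting with all of them.
\item[(II)] $N=3$, $n:M\to S^2$, and the $\gamma_k$ are the Pauli matrices.
\end{itemize}
In case (II), the preimage of a regular value is a framed link, and each component inherits a spin structure. Let $H(n)\in\ZZ/2$ be the number of non-bounding components. It is a homotopy invariant, and on $S^3$ it is the Hopf invariant modulo $2$. This form of the Hopf term is discussed in \cite{FKS}.

\begin{Thm}\label{T:Hopf}
Let $n_*$ be a constant map, and let $m>\max_M\sum_j|\nabla_{e_j}n|$. Then $\Det_{\pi/2}B_n/\Det_{\pi/2}B_{n_*}$ is real. Its sign is $(-1)^{\deg n}$ in case {\em(I)} and $(-1)^{H(n)}$ in case {\em(II)}.
\end{Thm}
\begin{proof}
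Invertibility follows from $B_n^*B_n=\pp^2+m^2+im[\pp,\gamma(n)]$. By Lemma~\ref{L:zero}, $\Det_{\pi/2}B_n=\Det_\pi(iB_n)$. The operator $iB_n$ is $g$-symmetric. In case (I) we take $g=1\otimes\Gamma$. In case (II) we take the product of the quaternionic structures of $\mathcal S$ and $\CC^2$. We apply Theorem~\ref{T:rel} with $\theta=\pi$, $D_0=iB_{n_*}$ and $D_1=iB_n$.

{\em The local term vanishes.} Along the segment, $B=\pp+\Phi$ with $\Phi=im\gamma((1-t)n_*+tn)$. The integrand in \eqref{E:Lambda} is $\res(\dot\Phi(B^2)^{-1/2})$. This is a multiple of the coefficient of $\tau^{-1/2}$ in the expansion of $\Tr(\dot\Phi e^{-\tau B^2})$.

By invariant theory \cite{Gi}, this coefficient is the integral of a linear combination of complete contractions. Each of them involves covariant derivatives of the curvature $R$, the trace over $\CC^r$ of a product of covariant derivatives of $\Phi$ and $\dot\Phi$, and at most one volume form. The factor $\dot\Phi$ occurs once. The total weight is $N$, where $\Phi$, $\dot\Phi$ and $\nabla$ have weight one and $R$ has weight two.

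By the first Bianchi identity, alternation over three of the four indices of $R$ gives zero. A non-zero contraction with the volume form would therefore need weight at least $N$ from $\nabla$ and $R$ alone. This is impossible, because $\dot\Phi$ is present.

The other contractions have an even number of indices. Hence they contain an even number of $\nabla$'s and an odd number of factors $\Phi,\dot\Phi$. In case (I) their traces vanish, since each of these factors anticommutes with $\Gamma$. In case (II) the only traces which occur are $\tr\nabla^k\dot\Phi$ and $\tr\dot\Phi\Phi^2$. They vanish because $\dot\Phi$ is traceless and $\Phi^2$ is scalar. So $\Lambda_\pi=0$.

{\em The index in case {\em(I)}.} We may assume that $-n_*$ is a regular value of $n$. The symbol $g((1-t)a_0+ta_1)$ is Clifford multiplication by $(\xi,(1-t)n_*+tn)\in T^*M\oplus\RR^{N+1}$. It vanishes where $\xi=0$, $t=\frac12$ and $n(x)=-n_*$. By Subsection~\ref{SS:cohom}, the index is $|\deg n|$.

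{\em The index in case {\em(II)}.} Deform $n$ to the Pontryagin--Thom collapse map of its framed link, equal to $n_*$ outside a tubular neighbourhood. Deform the metric so that it is a product in this neighbourhood. Then $[p_0,p_1]$ is a sum of classes supported near the components. By excision, the topological index of each summand depends only on the spin structure of its component. By \eqref{E:SW} these indices have $w_1=0$, so $w_2$ is additive on them.

It remains to find the two possible contributions, and we do this on the round sphere $S^3$. The unknot with zero framing is bounding and gives a null-homotopic map. So a bounding component contributes $0$.

A non-bounding component is given by the Hopf map, $\gamma(n)=\kappa\gamma(n_*)\kappa^{-1}$, where $\kappa:S^3\to SU(2)$ has degree one. The family $i\kappa B_{n_*}\kappa^{-1}$ is $g$-symmetric and has the same symbol as $iB_n$. Moreover, $B_{n_*}$ is invertible for all $m\ge0$. Letting $m$ decrease to $0$ and using Propositions~\ref{P:top} and~\ref{P:an}, we see that the index is the parity of $\mu(\pp,\kappa\pp\kappa^{-1})$.

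These two operators are self-adjoint, so the pair is also admissible for the linear symmetry $1$. By the proof of Proposition~\ref{P:an} for this symmetry, $\mu$ has the parity of the spectral flow from $\pp$ to $\kappa\pp\kappa^{-1}$. That flow is $\pm\deg\kappa=\pm1$ \cite[\S7]{APS}. So a non-bounding component contributes $1$, and the index is $H(n)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} A.~G. Abanov, \emph{Hopf term induced by fermions}, Phys. Lett. \textbf{B492} (2000), 321--323.

\bibitem{AB} A.~G. Abanov and M.~Braverman, \emph{Topological calculation of the phase of the determinant of a non self-adjoint elliptic operator}, Comm. Math. Phys. \textbf{259} (2005), 287--305; arXiv:math-ph/0401037.

\bibitem{AW} A.~G. Abanov and P.~B. Wiegmann, \emph{Theta-terms in nonlinear sigma-models}, Nucl. Phys. \textbf{B570} (2000), 685--698.

\bibitem{APS} M.~F. Atiyah, V.~K. Patodi, and I.~M. Singer, \emph{Spectral asymmetry and Riemannian geometry. III}, Math. Proc. Cambridge Philos. Soc. \textbf{79} (1976), 71--99.

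\bibitem{ASe} M.~F. Atiyah and G.~B. Segal, \emph{The index of elliptic operators. II}, Ann. of Math. \textbf{87} (1968), 531--545.

\bibitem{AS1} M.~F. Atiyah and I.~M. Singer, \emph{The index of elliptic operators. I}, Ann. of Math. \textbf{87} (1968), 484--530.

\bibitem{AS3} M.~F. Atiyah and I.~M. Singer, \emph{The index of elliptic operators. III}, Ann. of Math. \textbf{87} (1968), 546--604.

\bibitem{AS5} M.~F. Atiyah and I.~M. Singer, \emph{The index of elliptic operators. V}, Ann. of Math. \textbf{93} (1971), 139--149.

\bibitem{Br1} M.~Braverman, \emph{Symmetrized trace and symmetrized determinant of odd class pseudo-differential operators}, arXiv:math-ph/0702060.

\bibitem{Br2} M.~Braverman, \emph{The Berry phase and the phase of the determinant}, arXiv:1310.6332.

\bibitem{BK} M.~Braverman and T.~Kappeler, \emph{Refined analytic torsion}, J. Differential Geom. \textbf{78} (2008), 193--267.

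\bibitem{Fa} F.~Faure, \emph{Manifestation of the topological index formula in quantum waves and geophysical waves}, arXiv:1901.10592.

\bibitem{FKS} D.~S. Freed, Z.~Komargodski, and N.~Seiberg, \emph{The sum over topological sectors and $\theta$ in the $2+1$-dimensional $\CC P^1$ $\sigma$-model}, Comm. Math. Phys. \textbf{362} (2018), 167--183.

\bibitem{Fu} H.~Fukaya, M.~Furuta, Y.~Matsuki, S.~Matsuo, T.~Onogi, S.~Yamaguchi, and M.~Yamashita, \emph{Mod-two APS index and domain-wall fermion}, arXiv:2012.03543.

\bibitem{Gi} P.~B. Gilkey, \emph{Invariance theory, the heat equation, and the Atiyah--Singer index theorem}, 2nd ed., CRC Press, 1995.

\bibitem{KM} R.~Koll\'ar and P.~D. Miller, \emph{Graphical Krein signature theory and Evans--Krein functions}, arXiv:1209.3185.

\bibitem{KV} M.~Kontsevich and S.~Vishik, \emph{Determinants of elliptic pseudo-differential operators}, arXiv:hep-th/9404046.

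\bibitem{MMS} V.~Mathai, R.~B. Melrose, and I.~M. Singer, \emph{The index of projective families of elliptic operators: the decomposable case}, arXiv:0809.0028.

\bibitem{Po} R.~Ponge, \emph{Spectral asymmetry, zeta functions, and the noncommutative residue}, arXiv:math/0310102.

\bibitem{SV} H.~Schulz-Baldes and C.~Villegas-Blas, \emph{Signatures for $J$-hermitians and $J$-unitaries on Krein spaces with Real structures}, arXiv:1601.03992.

\bibitem{Se} R.~Seeley, \emph{Complex powers of an elliptic operator}, Proc. Sympos. Pure Math. \textbf{10} (1967), 288--307.

\bibitem{Sh} M.~A. Shubin, \emph{Pseudodifferential operators and spectral theory}, 2nd ed., Springer, 2001.

\bibitem{Wi} E.~Witten, \emph{An $SU(2)$ anomaly}, Phys. Lett. \textbf{B117} (1982), 324--328.

\bibitem{Wo} M.~Wodzicki, \emph{Local invariants of spectral asymmetry}, Invent. Math. \textbf{75} (1984), 143--177.

\bibitem{Zh} Y.~X. Zhao, \emph{A Clifford-index approach connecting boundary Dirac fermions to sigma-model topological terms in the periodic table of topological insulators and superconductors}, arXiv:2611.01619.

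\bibitem{Zw} M.~Zworski, \emph{Semiclassical analysis}, Amer. Math. Soc., 2012.

\end{thebibliography}
\end{document}
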